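# Cutting corners on the Calabi–Croke sphere: a short proof of the local diastolic inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balacheff proved that the doubled equilateral triangle locally minimizes area/diastole² among $C^1$-close conformal metrics. We give a short proof of this inequality that rests on cutting the corners of a plane polygon and on Fubini's theorem. No derivative of the metric appears, so the result holds on an explicit $C^0$-neighbourhood.

## 1. Introduction

The Calabi–Croke sphere $(S^2,g_c)$ consists of two flat equilateral triangles glued along their boundaries. It is conjectured to minimize the ratio of the area to the squared length of a shortest closed geodesic [Cr].

The *diastole* of a metric $g$ on $S^2$ is
$$\operatorname{dias}(g)=\inf_{(z_\tau)}\ \sup_{0\le\tau\le1}\ \operatorname{Mass}_g(z_\tau).$$
Here $(z_\tau)$ runs over the *sweepouts*: the loops of integral one-cycles, continuous in the flat topology, that generate $\pi_1(\mathcal Z_1(S^2;\mathbb Z),0)\cong\mathbb Z$.

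### Known results

Balacheff [B, Theorem 1.1] proved that
$$\operatorname{area}(g)\ \ge\ \frac1{2\sqrt3}\,\operatorname{dias}(g)^2 \tag{1}$$
for $g=e^{2u}g_c$ with $u$ sufficiently small in $C^1(S^2)$, with equality exactly at $g_c$. Since (1) is scale invariant, the equality case is understood up to scale, as in the proof in [B].

I know of two proofs. Both use a threefold ramified cover of the sphere by a torus, introduced in this context by Sabourau (see [S, §3]). Both find a short loop on the torus, and the main work is to build a sweepout no longer than that loop.

- Balacheff constructs two kinds of sweepout, according to whether the loop meets a cone point. He controls their lengths by applying Stokes' theorem to the swept regions, estimating the areas of those regions, and bounding the derivative of the lifted conformal factor.
- Sabourau [S] applies Loewner's theorem and classifies the projections of systolic loops. He then excludes short closed geodesics in the universal cover by perturbing the geodesic flow, and runs an equivariant curve-shortening process. This gives (1) for metrics smoothly close to $g_c$, not necessarily conformal to it. He also obtains a Finsler version, and a version in the Lipschitz topology with the length of a shortest closed geodesic in place of the diastole [S, §10].

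### What is new

Scale $g_c$ so that its triangles have height $1/2$. Its area is then $1/(2\sqrt3)$. Write $\langle f\rangle$ for the mean of a function $f$ with respect to the area of $g_c$.

**Theorem.** *Let $g=\varphi^2g_c$, where $\varphi$ is a positive continuous function on $S^2$ with*
$$\max\varphi\ \le\ \tfrac{2}{\sqrt3}\,\min\varphi .$$
*Then $\operatorname{dias}(g)\le\langle\varphi\rangle$. Consequently (1) holds, with equality if and only if $\varphi$ is constant.*

The condition $\max u-\min u<\log(2/\sqrt3)$ defines a $C^0$-open, hence $C^1$-open, neighbourhood of $u=0$. So the theorem contains Balacheff's. To my knowledge, the $C^0$ statement for the diastole is new.

The cover and the averaging step are kept from [B]. The new ingredient is the lemma in §3, which replaces the main work of both earlier proofs. Balacheff's sweepouts move a whole curve sideways at once, and this is why he must control the derivative of $\varphi$. We instead leave the curve in place and cut a corner with a flat chord. The chord is shorter than the arc it replaces by a fixed factor, and that factor absorbs the oscillation of $\varphi$.

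The resulting proof of (1) needs no Stokes formula, no geodesics of $g$, no flow, no appeal to Loewner's theorem and no case distinction. It does not address Sabourau's non-conformal or Finsler extensions.

That $g_c$ itself gives equality is taken as known in [B] and [S]. For completeness, §4 derives it from the classical min–max theorem.

## 2. Notation

**The torus.** Give the plane $E=\{x\in\mathbb R^3: x_1+x_2+x_3=0\}$, and the planes parallel to it, the metric $\frac12(dx_1^2+dx_2^2+dx_3^2)$. Then $\Lambda=E\cap\mathbb Z^3$ is the hexagonal lattice whose shortest vectors, such as $(0,1,-1)$, have length $1$. Put
$$T=E/\Lambda=\{x\in(\mathbb R/\mathbb Z)^3:\ x_1+x_2+x_3=0\}.$$

The cyclic permutation $\sigma$ of the coordinates acts as a rotation of order three. Its three fixed points on $T$ are at mutual distance $1/\sqrt3$, and $T/\sigma$ is the sphere $(S^2,g_c)$. This is the cover used in [B, S], written in symmetric coordinates. We keep the names $\varphi$ and $g$ for their lifts.

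**Sweepouts.** A family of polygonal regions is called *continuous* if it is continuous for the area of the symmetric difference. Suppose such a family in $S^2$ runs from zero area to full area. Then its boundaries form a flat-continuous loop of cycles. By the definition of Almgren's isomorphism $\pi_1(\mathcal Z_1(S^2;\mathbb Z),0)\cong H_2(S^2;\mathbb Z)$ [A], this loop corresponds to $[S^2]$, so it is a sweepout.

The $\sigma$-invariant regions of $T$ are the preimages of regions of $S^2$, and taking preimages triples boundary lengths. Therefore
$$\operatorname{dias}(g)\ \le\ \tfrac13\sup_\tau\ \operatorname{length}_g(\partial\Omega_\tau) \tag{2}$$
for every continuous family of $\sigma$-invariant polygonal regions $\Omega_\tau\subset T$ running from zero area to full area.

## 3. Proof of the inequality

After rescaling $g$, we may assume that $1\le\varphi\le2/\sqrt3$.

**Lemma (cutting corners).** *Let $P$ be a convex Euclidean polygon with at most six vertices, invariant under a rotation $\sigma$ of order three. Let $g$-length be measured by $\varphi\,ds$, where $1\le\varphi\le2/\sqrt3$. Then $P$ shrinks continuously to its centre through $\sigma$-invariant convex polygons inside $P$, none of which has larger $g$-perimeter than $P$.*

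*Proof.* The exterior angles of $P$ sum to $2\pi$, so one of them is at least $\pi/3$. Parametrize $\partial P$ by Euclidean arclength, $\gamma:\mathbb R/3\ell\mathbb Z\to\partial P$, with that corner at $\gamma(0)$.

By symmetry, the tangent turns by $2\pi/3$ over a parameter interval of length $\ell$. So for $0<v<\ell/2$, with finitely many exceptions, the angle between the unit vectors $\gamma'(-v)$ and $\gamma'(v)$ lies in $[\pi/3,2\pi/3]$. Their sum has norm at most $2\cos(\pi/6)=\sqrt3$. Hence
$$|\gamma(r)-\gamma(-r)|\ \le\ \int_0^r|\gamma'(v)+\gamma'(-v)|\,dv\ \le\ \sqrt3\,r\qquad(0\le r\le\ell/2).$$
The chord from $\gamma(-r)$ to $\gamma(r)$ therefore has $g$-length at most $2r$, while the arc $\gamma([-r,r])$ has $g$-length at least $2r$.

Replace this arc and its two rotated copies by their chords, and let $r$ increase from $0$ to $\ell/2$. The three arcs have disjoint interiors, so the $g$-perimeter never exceeds that of $P$.

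At $r=\ell/2$ we reach an equilateral triangle with side at most $\sqrt3\,\ell/2$. Shrink it to its centre by homotheties. All these triangles have $g$-perimeter at most
$$\frac2{\sqrt3}\cdot3\cdot\frac{\sqrt3\,\ell}2=3\ell\le\operatorname{length}_g(\partial P).\qquad\square$$

**Step 1: choose a short circle.** The circle $\{x_1=s\}\subset T$ has $g$-length
$$L(s)=\int_0^1\varphi(s,y,-s-y)\,dy .$$
The coordinates $(x_1,x_2)$ identify $T$ with $(\mathbb R/\mathbb Z)^2$, so Fubini's theorem gives $\int_0^1L(s)\,ds=\langle\varphi\rangle$. Thus $L(s)\le\langle\varphi\rangle$ on a set of positive measure. Fix such an $s$ with $3s\notin\mathbb Z$.

**Step 2: cut the torus.** The three circles $\{x_i=s\}$ are permuted by $\sigma$, so each has $g$-length $L(s)$. To see the pieces into which they cut $T$, represent $(\mathbb R/\mathbb Z)^3$ by the cube $[s,s+1]^3$.

On this cube, $x_1+x_2+x_3$ takes exactly three integer values $n,n+1,n+2$. So the pieces are three parallel sections of the cube: a triangle $A$, a hexagon $H$ and a triangle $B$. Explicitly, put $t=n-3s\in(0,1)$. After subtracting $(s,s,s)$, the vertices of $A$, $H$ and $B$ are the permutations of
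$$(t,0,0),\qquad(1,t,0),\qquad(1,1,t),$$
respectively. Each piece is convex and $\sigma$-invariant.

Identifying opposite faces of the cube glues the six sides of $H$ to the six sides of $A$ and $B$. These six segments make up the three circles, so
$$\operatorname{length}_g(\partial A)+\operatorname{length}_g(\partial B)=\operatorname{length}_g(\partial H)=3L(s). \tag{3}$$

**Step 3: sweep.** Apply the lemma to $A$, $B$ and $H$. First let $\Omega_\tau$ grow from the centres of the two triangles to $A\cup B$, by running their shrinkings backwards. Up to a null set, $A\cup B=T\setminus H$. Then let $\Omega_\tau$ be the complement of the shrinking copy of $H$.

This is a continuous $\sigma$-invariant family running from zero area to full area. By the lemma and (3), all its boundaries have $g$-length at most $3L(s)$. So (2) gives
$$\operatorname{dias}(g)\le L(s)\le\langle\varphi\rangle .$$

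Finally, $2\sqrt3\,\operatorname{area}(g)=\langle\varphi^2\rangle$, and therefore
$$2\sqrt3\,\operatorname{area}(g)-\operatorname{dias}(g)^2\ \ge\ \langle\varphi^2\rangle-\langle\varphi\rangle^2=\big\langle(\varphi-\langle\varphi\rangle)^2\big\rangle . \tag{4}$$
This proves (1), and shows that equality forces $\varphi$ to be constant. $\square$

## 4. Constant factors give equality

It remains to check the known fact that $\operatorname{dias}(g_c)\ge1$. We use the following classical theorem, which is also background in [B] and [S]. It played no part in §3.

> **Min–max theorem** (Pitts [P], Calabi–Cao [CC]; see also [CM, Theorem 1.2]). Every smooth Riemannian metric on $S^2$ has a nonconstant closed geodesic of length at most its diastole.

Fix $0<\varepsilon<1/\sqrt3-1/2$. Choose a smooth nondecreasing function $\psi:(0,\infty)\to(0,1]$ with $\psi(r)=r^2$ near $0$ and $\psi(r)=1$ for $r\ge\varepsilon$. Near each cone point, multiply $g_c$ by $\psi(r)^2$, where $r$ is the distance to that point. Call the result $g_\varepsilon$.

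We have $g_\varepsilon\le g_c$. The metric $g_\varepsilon$ is also smooth. Indeed, if $z$ is a flat coordinate centred at a fixed point of $T$, then $w=z^3$ is a coordinate on $S^2$, and $|z|^4|dz|^2=|dw|^2/9$.

We claim that every nonconstant closed geodesic $c$ of $g_\varepsilon$ has length at least $1-2\varepsilon$.

*Suppose $c$ avoids the three caps $\{r\le\varepsilon\}$.* Then it lifts to a straight line in $E$. Going once around $c$ shifts this line along itself by an element of the group generated by $\Lambda$ and $\sigma$. This element preserves a direction, so it is a nonzero translation in $\Lambda$. Thus $c$ has length at least $1$.

*Suppose $c$ meets the cap around a cone point $p$.* The open $g_c$-ball $D$ of radius $1/2$ about $p$ is the quotient by $\sigma$ of an embedded flat disc in $T$, and it misses the other two caps. On $D\setminus\{p\}$,
$$g_\varepsilon=d\rho^2+h(\rho)^2d\theta^2,\qquad d\rho=\psi(r)\,dr,\quad h=r\psi(r),\quad h'>0 .$$
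If $c$ stayed in $D$, then at a maximum of $\rho$ along $c$ the geodesic equation would give $\ddot\rho=hh'\dot\theta^2>0$, which is impossible. So $c$ leaves $D$. It therefore crosses the annulus $\{\varepsilon<r<1/2\}$ twice, and has length at least $1-2\varepsilon$.

This proves the claim. By the min–max theorem,
$$\operatorname{dias}(g_c)\ge\operatorname{dias}(g_\varepsilon)\ge1-2\varepsilon .$$
Letting $\varepsilon\to0$ and using §3, we get $\operatorname{dias}(g_c)=1$. So $g_c$ and its constant multiples give equality in (1), and the theorem is proved. $\square$

## Attribution

Step 1 is Loewner's averaging argument, as used in [B]. The variance remainder in (4) is the one recorded for tori in [HKK]. The three circles of Step 2 project to a figure eight. Sweeping out its two lobes and then the remaining region, as in Step 3, goes back to [CC] and is used in [B, S]. Replacing arcs by geodesic chords is Birkhoff's idea [Bi]. The point of the lemma is that one round of *flat* chords is enough for all the metrics $g$ at once. The capping argument in §4 is standard; compare [MM, Theorem 4.1].

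## References

Section and theorem numbers refer to the arXiv versions where these are listed.

[A] F. Almgren, *The homotopy groups of the integral cycle groups*, Topology 1 (1962), 257–299.

[B] F. Balacheff, *A local optimal diastolic inequality on the two-sphere*, J. Topol. Anal. 2 (2010), 109–121. arXiv:0811.0330.

[Bi] G. D. Birkhoff, *Dynamical Systems*, Amer. Math. Soc. Colloq. Publ. 9, 1927.

[CC] E. Calabi and J. Cao, *Simple closed geodesics on convex surfaces*, J. Differential Geom. 36 (1992), 517–549.

[CM] O. Chodosh and C. Mantoulidis, *The p-widths of a surface*, Publ. Math. IHÉS 137 (2023), 245–342. arXiv:2107.11684.

[Cr] C. Croke, *Area and the length of the shortest closed geodesic*, J. Differential Geom. 27 (1988), 1–21.

[HKK] C. Horowitz, K. Usadi Katz and M. Katz, *Loewner's torus inequality with isosystolic defect*, J. Geom. Anal. 19 (2009), 796–808.

[MM] C. Mantoulidis and J. Marx-Kuo, *Almgren's three-legged starfish*, arXiv:2504.20895.

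[P] J. Pitts, *Regularity and singularity of one dimensional stationary integral varifolds on manifolds arising from variational methods in the large*, Symposia Mathematica XIV, Academic Press, 1974, 465–472.

[S] S. Sabourau, *Local extremality of the Calabi–Croke sphere for the length of the shortest closed geodesic*, J. London Math. Soc. (2) 82 (2010), 549–562. arXiv:0907.2223.
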